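\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand\mo{\mathcal O}
\newcommand\ml{\mathcal L}
\newcommand\mn{\mathcal N}
\newcommand\mi{\mathcal I}
\newcommand\mj{\mathcal J}
\newcommand\mf{\mathcal F}
\newcommand\mm{\mathcal M}
\newcommand\mh{\mathcal H}
\newcommand\mw{\mathcal W}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\HH{\mathbb H}
\newcommand\lra{\longrightarrow}
\newcommand\IC{\mathrm{IC}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\sing}{Sing}
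\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Equisingular ideals of double covers]
{Equisingular ideals of double covers with arbitrary branch singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this paper is to describe by an ideal the equisingular
deformations of a resolved double cover, with no restriction on the
singularities of the branch divisor. The problem comes from the work
\cite{CvS} of Cynk and van Straten, who used such a description to find the
Hodge numbers of Calabi--Yau threefolds birational to singular double octics.

Let $X\to Y$ be a double cover of a smooth complex variety of dimension
$n\ge2$, branched along a reduced divisor $D\ne0$ and defined by a line bundle
$\ml$. A sequence of blow--ups $\sigma:\tilde Y\to Y$ after which the branch
divisor $D^*$ is smooth gives a resolution $\tilde X$ of $X$. The space
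$H^1\Theta_{\tilde X}$ is the sum of an \emph{equisingular} part
$H^1(\Theta_{\tilde Y}(\log D^*))$, invariant under the involution, and an
anti--invariant \emph{transverse} part. For a divisor $D=\{F=0\}$ of degree
$d$ in $\PP^n$ the main formula of \cite[Thm.~4.5]{CvS} reads
\begin{equation}\label{eq:cvs}
H^1(\Theta_{\tilde Y}(\log D^*))\cong(\mathrm I_{\rm eq}/\mathrm J_F)_d .
\end{equation}
Here $\mathrm J_F$ is the Jacobian ideal and $\mathrm I_{\rm eq}$ is an
intersection of ideals, one for each centre. This formula needs a hypothesis
on $\sigma$. For the Calabi--Yau threefold of Example~\ref{ex:132}, obtained
by a single blow--up, its two sides have dimensions $132$ and $131$. In
Example~\ref{ex:line} the deformations of $D$ which lift to the resolution are
not described by any ideal sheaf. We prove three results which correct and
extend \eqref{eq:cvs}.

Theorem~\ref{thm:all} gives a formula valid for \emph{every} sequence of
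blow--ups, weighted ones included, with a module in place of the ideal. If the
centres satisfy a condition which we call rigidity, the module comes from an
ideal $\mi_\sigma$. This ideal is given by a recursion instead of an
intersection.

The main result is that \emph{every} reduced divisor has a resolution for
which an ideal formula holds. We show that the maximal weighted centres of
Abramovich, Temkin and W\l odarczyk \cite{ATW} and McQuillan \cite{McQ} are
rigid (Proposition~\ref{prop:rigid}). From this we obtain in
Theorem~\ref{thm:main} a canonical ideal $\mi_{\rm es}(D)$ and a log resolution
$(\tilde Y,\Delta)$ with smooth branch divisor. Its infinitesimal deformations
correspond bijectively to those deformations of $D\subset Y$ which lie locally
in $\mi_{\rm es}(D)$. On $\PP^n$ this says
\[H^1(\Theta_{\tilde Y}(\log\Delta))\cong(\mathrm I_{\rm es}/\mathrm J_F)_d.\]
The singularities may be non--isolated and non--rational, and $n$ is
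arbitrary. For plane curves such an ideal was constructed by Wahl
\cite{Wahl}, and de Jong \cite{dJ} computed it by successive blow--ups.

For crepant resolutions, the case needed for Calabi--Yau manifolds, we
determine the whole deformation space. By Theorem~\ref{thm:crepant}, every
projective crepant resolution $\rho:\tilde X\to X$ satisfies
\[H^1\Theta_{\tilde X}\cong T^1(\mh)\oplus H^1(\Theta_Y\otimes\ml^{-1})\oplus
\bigoplus_EH^1(\hat E,\omega_{\hat E}\otimes\rho^*\omega_X^{-1}),\]
where $\hat E$ runs through smooth models of the exceptional divisors. The
space $T^1(\mh)$, equal to $(\mathrm H/\mathrm J_F)_d$ on $\PP^n$, is cut out
by a microlocal multiplier ideal $\mh$ of $D$, which does not depend on
$\rho$. When $\rho$ comes from blow--ups of $Y$ we have $\mh=\mi_\sigma$. The
analogous statement holds for all hypersurfaces (Theorem~\ref{thm:hyp}).

The last summand goes back to Burns and Wahl \cite{BW} for surfaces, and for a
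single blow--up in codimension two it appears in \cite[\S5]{CvS}. The closest
results are those of Friedman and Laza \cite[Thm.~2.1]{FL1},
\cite[Rem.~1.7]{FL2}. They obtain such a splitting for the germ of an isolated
singularity with a normal crossing crepant resolution. Our statement is
global, allows any singular locus and any exceptional set, and identifies the
ideal. Its proof uses a weight argument of Park and Popa \cite{PP} and the
weighted Hodge ideals of Olano \cite{Ol}. It also extends the defect formulas
of Clemens \cite{Cl} (nodes) and Rams \cite{Ra} (A--D--E points) to all double
solids with rational singularities (Corollary~\ref{cor:hodge}).

All results concern first order deformations. We do not compute the transverse
part for resolutions which are not crepant.

\section{Infinitesimal deformations of a pair}\label{sec:pair}

Until Section~\ref{sec:crepant} the reduced divisor $D$ need not be even.
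Nowhere is $Y$ assumed complete. Let $f$ be a local equation of $D$, let
$\mj=(f,\partial f/\partial x_1,\dots,\partial f/\partial x_n)$ and
$\mn=\mo_D(D)$. The map $\Theta_Y\to\mn$, $\xi\mapsto\xi(f)/f$, has kernel
$\Theta_Y(\log D)$ and image $\mj\mn$. Complexes with two terms are placed in
degrees $0$ and $1$. For an ideal sheaf $\mi\supset\mj$ put
\[T^1(\mi)=\HH^1(Y,\Theta_Y\to\mi\mn).\]
Then $T^1(Y,D):=T^1(\mo_Y)$ is the space of infinitesimal deformations of the
pair $D\subset Y$. The exact sequence
\[0\lra T^1(\mi)\lra T^1(Y,D)\lra H^0(\mn/\mi\mn)\]
identifies $T^1(\mi)$ with the subspace of deformations which are locally of
the form $f+\epsilon g$ with $g\in\mi$.

\begin{lemma}\label{lem:proj}
Let $D=\{F=0\}\subset\PP^n$ have degree $d$ and let
$\mathrm I=\bigoplus_kH^0(\mi(k))$. For every integer $a$
\[\HH^q([\Theta_{\PP^n}\to\mi\mn]\otimes\mo(a))\cong
\begin{cases}(\mathrm I/\mathrm J_F)_{d+a},&q=1,\\
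H^{q-1}(\mi(d+a)),&2\le q\le n-1.\end{cases}\]
\end{lemma}
\begin{proof}
By the Euler sequence $[\Theta_{\PP^n}\to\mi\mn]$ is quasi--isomorphic to the
complex $[\mo(1)^{n+1}\to\mi(d)]$ given by the partial derivatives of $F$. Line
bundles on $\PP^n$ have no cohomology in degrees $1,\dots,n-1$.
\end{proof}

We always use the corresponding roman letter for the homogeneous ideal of an
ideal sheaf on $\PP^n$; the ideal $\mathrm J_F$ is not saturated.

If $Z\subset Y$ is closed of codimension at least two, then
$H^1_Z(\Theta_Y)=H^0_Z(\mn)=0$. So an element of $T^1(Y,D)$ is determined by
its restriction to $Y\setminus Z$. We say that a deformation of a modification
of $(Y,D)$ \emph{blows down} to $\theta\in T^1(Y,D)$ if the two agree outside
such a set $Z$. The class $\theta$ is then unique. The same argument and
terminology apply to the deformation space
$T^1_X=\HH^1(\Theta_M|_X\to\mn_X)$ of a normal hypersurface $X$ in a smooth
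variety $M$, where $\mn_X=\mo_X(X)$.

\section{Weighted resolution of the branch divisor}

In this section $Y$ may be a smooth Deligne--Mumford stack, and local means
\'etale local. A \emph{centre} is a decreasing filtration
$(\mf^k)_{k\in\mathbb Z}$ of $\mo_Y$ by ideals, trivial outside a smooth closed
substack $C$, which has the following form near $C$. There are coordinates
$x_1,\dots,x_n$ and integer weights
\[w_1\ge\dots\ge w_c>0=w_{c+1}=\dots=w_n,\qquad c\ge2,\]
such that $C=\{x_1=\dots=x_c=0\}$ and $\mf^k$ is generated by the monomials of
weight at least $k$. The vector fields preserving the filtration form the
sheaf $\Theta^{\mf}=\bigoplus_i\mf^{w_i}\partial_i$, where
$\partial_i=\partial/\partial x_i$.

The space $B=\spec_Y\bigoplus_k\mf^ks^{-k}$ is smooth. It has coordinates $s$
and $x_i'=x_is^{-w_i}$, of degrees $-1$ and $w_i$. The \emph{weighted
blow--up} is
\[\tau:Y'=[B^+/\mathbb G_m]\lra Y,\qquad
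B^+=B\setminus\{x_1'=\dots=x_c'=0\},\]
with exceptional divisor $E=\{s=0\}$ (see \cite[\S3]{ATW}, \cite{Wl}). If
$w_1=1$ it is the ordinary blow--up of $C$.

\begin{lemma}\label{lem:push}
We have $R\tau_*\mo(-kE)=\mf^k$ for $k\ge-1$, and
$R\tau_*\Theta_{Y'}=\Theta^{\mf}$.
\end{lemma}
\begin{proof}
We may take $Y=\mathbb A^n$. Then $H^q(\mo(-kE))$ is the part of degree $k$ of
$H^q(B^+,\mo)$. Since $c\ge2$, for $q=0$ this is $\mf^ks^{-k}$. The higher
cohomology of $B^+$ is spanned by monomials with negative exponents in all of
$x'_1,\dots,x'_c$ and non--negative exponents in the other variables. These
have degree at most $-2$, which proves the first claim. Apply it to the Euler
sequence
\[0\lra\mo\lra\mo(E)\oplus\bigoplus_{i=1}^n\mo(-w_iE)\lra\Theta_{Y'}\lra0.\]
The map $\tau_*\mo\to\tau_*\mo(E)$ is an isomorphism, and the remaining
summands give $\bigoplus\mf^{w_i}\partial_i$.
\end{proof}

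\begin{definition}
A \emph{step} for $(Y,D)$ is a centre together with an integer $m\ge0$ such
that $f\in\mf^m$. It replaces $(Y,D)$ by $(Y',\tau^*D-mE)$. The step is
\emph{rigid} if every local vector field $\xi$ with $\xi(f)\in\mf^m$ lies in
$\Theta^{\mf}$. A \emph{resolution sequence} is a sequence of steps
$\sigma_i:(Y_{i+1},D_{i+1})\to(Y_i,D_i)$, $0\le i<r$, with $(Y_0,D_0)=(Y,D)$
and $D_r$ smooth. We write $\mf_i,C_i,m_i,E_i$ for the data of $\sigma_i$.
\end{definition}

For an ordinary blow--up of a connected $C$, rigidity means that $m$ is the
multiplicity of $D$ along $C$ and that at a general point of $C$ the initial
form of $f$ cannot be written in fewer than $c$ variables.

We recall the results of \cite{ATW} that we need. Suppose that $D$ is
singular. Call a vector of rational weights $u_1\ge\dots\ge u_n\ge0$
\emph{admissible} at $p\in D$ if, in some coordinates centred at $p$, all
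monomials of $f$ have weight at least $1$.
\begin{itemize}
\item[(A)] Among the vectors admissible at points of $D$ there is a
lexicographically smallest one, $u$. It is realized by a canonical centre with
weights $w=mu$, the \emph{maximal centre}, whose support $C\subset\sing D$ is
the set of points where $u$ is admissible \cite[\S5, Thm.~5.3.1]{ATW}. The
centre is unique up to the common scale of $w$ and $m$, and $\tau^*D-mE$ is
the strict transform.
\item[(B)] For any choice of this scale, the blow--up of the maximal centre
lowers the invariant $(1/u_1,\dots,1/u_n)$, which lies in a well--ordered set
\cite[Thm.~1.1.1 and \S6]{ATW}. So repeating the step gives a resolution
sequence.
\end{itemize}
We always take $w$ to be twice a primitive integer vector, and call the result
the \emph{canonical sequence} of $D$. Since $1/u_1$ is the multiplicity of $D$,
each $m_i$ is then an even integer.

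\begin{prop}\label{prop:rigid}
The step given by the maximal centre is rigid.
\end{prop}
\begin{proof}
Fix $p\in C$ and centre the coordinates at $p$. The fibre of
$\bigoplus\mf^k/\mf^{k+1}$ at $p$ is the graded ring $R=\CC[x_1,\dots,x_c]$.
Let $f_0\in R_m$ be the class of $f$. We are free to change coordinates by a
graded automorphism of $R$. For $b\in\{w_1,\dots,w_c\}$ let $f_b$ be obtained
from $f_0$ by setting the variables of weight less than $b$ equal to zero.

\emph{Claim 1. No non--zero constant field $v=\sum_{w_i=b}c_i\partial_i$
annihilates $f_b$.}

Otherwise, after a linear change, $f_b$ does not contain the last variable
$x_j$ of weight $b$. Put $w_i''=\max(w_i,b)$. A monomial of the Taylor series
of $f$ which is divisible by $x_j$ either has $w$--weight at least $m+1$ or
contains some $x_i$ with $i>j$. In both cases its $w''$--weight is at least
$m+1$. Define
\[w'_i=w_i\quad(i<j),\qquad w_i'=b-\tfrac1{m+1}\quad(j\le i\le n).\]
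Since $w'_i\ge\frac m{m+1}w''_i$ for all $i$, these monomials have
$w'$--weight at least $m$. So do the other monomials of $f$, because
$w'_i\ge w_i$ for $i\ne j$. Thus $w'/m$ is admissible and lexicographically
smaller than $w/m$, contrary to (A).

\emph{Claim 2. A homogeneous derivation $\xi_0$ of $R$ of negative weight with
$\xi_0f_0=0$ is zero.}

We make $\xi_0$ annihilate the coordinates in order of decreasing weight. As
in the method of maximal contact, the new coordinates are derivatives of
$f_0$. Suppose that $\xi_0(x_i)=0$ whenever $w_i>b$. The other coefficients
$\xi_0(x_i)$ have weight less than $b$, so $\xi_0$ commutes with $\partial_i$
whenever $w_i\ge b$. Hence $\xi_0$ annihilates $\partial^\beta f_0$ for every
multi--index $\beta$ of weight $m-b$ in the variables of weight at least $b$.

Each such $\partial^\beta f_0$ is the sum of the linear form
$\partial^\beta f_b$ in the variables of weight $b$ and of a polynomial in the
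variables of smaller weight. These linear forms span all linear forms of
weight $b$. Indeed, if a field $v$ as in Claim 1 annihilates all of them, then
all coefficients of $vf_b$ vanish, so $v=0$. We can therefore take suitable
polynomials $\partial^\beta f_0$ as the coordinates of weight $b$. This
completes the induction.

Now let $\xi$ be a local vector field not in $\Theta^{\mf}$. Let $k\ge1$ be
minimal with $\xi(x_i)\in\mf^{w_i-k}$ for all $i$. At a suitable point
$p\in C$ the field $\xi$ induces a non--zero derivation $\xi_0$ of $R$ of
weight $-k$. The class of $\xi(f)$ in $R_{m-k}$ is $\xi_0f_0$, which is
non--zero by Claim 2. Hence $\xi(f)\notin\mf^m$.
\end{proof}

\section{Equisingular deformations}

Let $\sigma$ be a resolution sequence of $(Y,D)$. Write $\Theta_i$, $\mn_i$,
$\mj_i$ for the sheaves attached to $(Y_i,D_i)$, and
$\gamma_i:\Theta_i\to\mn_i$ for the natural map. Lemma~\ref{lem:push} gives
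\[\sigma_{i*}\Theta_{i+1}=\Theta^{\mf_i}\subset\Theta_i,\qquad
\sigma_{i*}\mn_{i+1}=\mf_i^{m_i}\mo(D_i)/\mo=\mf_i^{m_i}\mn_i\subset\mn_i.\]
Under these inclusions $\sigma_{i*}\gamma_{i+1}$ is the restriction of
$\gamma_i$. Define ideals $\mi_i\supset\mj_i$ by
\begin{equation}\label{eq:ideal}
\mi_r=\mo,\qquad
\mi_i=\mj_i+\sigma_{i*}\bigl(\mi_{i+1}\cdot\mo(-m_iE_i)\bigr).
\end{equation}
This sum forgets how an element is split between the two terms, that is, how
the centre moves. To retain this information we use an amalgamated sum. We
define factorizations
$\Theta_i\xrightarrow{\alpha_i}\mm_i\xrightarrow{\beta_i}\mn_i$ of $\gamma_i$,
starting from $\mm_r=\mn_r$ and $\beta_r=\mathrm{id}$, by
\begin{gather*}
\mm_i=(\Theta_i\oplus\sigma_{i*}\mm_{i+1})\big/
\{(\xi,-\alpha_{i+1}\xi):\xi\in\Theta^{\mf_i}\},\\
\alpha_i(\xi)=(\xi,0),\qquad\beta_i(\xi,\mu)=\gamma_i\xi+\beta_{i+1}\mu.
\end{gather*}
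Put $\mi_\sigma=\mi_0$ and $\mm_\sigma=\mm_0$.

\begin{theorem}\label{thm:all}
Let $\sigma$ be any resolution sequence.
\begin{itemize}
\item[(a)] We have
$H^1(\Theta_{Y_r}(\log D_r))\cong\HH^1(Y,\Theta_Y\to\mm_\sigma)$. If
$H^1\Theta_Y=0$, this is the cokernel of $H^0\Theta_Y\to H^0\mm_\sigma$. Every
class blows down to an element of $T^1(\mi_\sigma)$.
\item[(b)] If all steps are rigid, then $\mm_\sigma\cong\mi_\sigma\mn$, and
blowing down is an isomorphism
$H^1(\Theta_{Y_r}(\log D_r))\cong T^1(\mi_\sigma)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $A_i=[\Theta_i\to\mm_i]$. Since $D_r$ is smooth, $A_r$ is
quasi--isomorphic to $\Theta_{Y_r}(\log D_r)$. By construction there is an
exact sequence
\begin{equation}\label{eq:m}
0\lra\sigma_{i*}\mm_{i+1}\lra\mm_i\lra\Theta_i/\Theta^{\mf_i}\lra0.
\end{equation}
So the termwise direct image $\sigma_{i*}A_{i+1}$ is a subcomplex of $A_i$ with
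acyclic quotient. As $R^q\sigma_{i*}\Theta_{i+1}=0$ for $q>0$, the cone of
$\sigma_{i*}A_{i+1}\to R\sigma_{i*}A_{i+1}$ has cohomology only in degrees at
least $2$. Hence $\HH^1(A_{i+1})\cong\HH^1(A_i)$ for all $i$.

Descending induction gives $\beta_i(\mm_i)\subset\mi_i\mn_i$, so $\beta_0$
induces a map $\HH^1(A_0)\to T^1(\mi_\sigma)$. All these maps are the identity
away from the images of the centres. Their composition is therefore the
blow--down, and (a) follows.

The map $\beta_i$ sends \eqref{eq:m} to the exact sequence
\[0\lra\sigma_{i*}\mn_{i+1}\lra\mn_i\lra\mo(D_i)/\mf_i^{m_i}\mo(D_i)\lra0.\]
Rigidity of $\sigma_i$ says precisely that the map between the right--hand
terms is injective. So if $\beta_{i+1}$ is an isomorphism onto
$\mi_{i+1}\mn_{i+1}$, then $\beta_i$ is injective. Its image is
$\mj_i\mn_i+\sigma_{i*}(\mi_{i+1}\mn_{i+1})$. This equals $\mi_i\mn_i$, because
$R^1\sigma_{i*}\mo=0$. This proves (b).
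\end{proof}

\begin{example}
Let $f$ be weighted homogeneous of weight $m$, with an isolated singularity
and with $0<w_i\le m/2$. The fields annihilating $f$ are generated by the
$(\partial_if)\partial_j-(\partial_jf)\partial_i$, of weight $m-w_i-w_j\ge0$.
So one weighted blow--up is a rigid resolution sequence, and
$\mi_\sigma=\mj+\mf^m$.
\end{example}

\begin{definition}
The ideal $\mi_{\rm es}(D)$ is the ideal $\mi_\sigma$ of the canonical
sequence.
\end{definition}

By Proposition~\ref{prop:rigid}, part (b) of the theorem applies to the
canonical sequence of any $D$. That sequence ends with a stack. We now replace
the stack by a smooth variety without changing the deformation space.

\begin{theorem}\label{thm:main}
Let $D$ be any reduced divisor on a smooth variety $Y$. There is a projective
birational morphism $\sigma:\tilde Y\to Y$ from a smooth variety, an
isomorphism outside $\sing D$, with the following properties.
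\begin{itemize}
\item[(a)] The divisor $\Delta=(\sigma^*D)_{\rm red}$ has simple normal
crossings, and the sum $D^*$ of the components of odd multiplicity in
$\sigma^*D$ is smooth.
\item[(b)] Blowing down is an isomorphism
\[H^1(\Theta_{\tilde Y}(\log\Delta))\cong T^1(\mi_{\rm es}(D)),\]
and the same holds over every open subset of $Y$.
\end{itemize}
For $D=\{F=0\}\subset\PP^n$ of degree $d$ this space is
$(\mathrm I_{\rm es}/\mathrm J_F)_d$.
\end{theorem}
\begin{proof}
Let $(Y_r,D_r)$ be the end of the canonical sequence and $q:Y_r\to\bar Y$ its
coarse space, which is projective over $Y$. Put
$\mathcal S=q_*\Theta_{Y_r}(\log D_r)$. The functor $q_*$ is exact. By
Theorem~\ref{thm:all}(b), which applies over every open subset of $Y$, it
suffices to find $\tilde Y\to\bar Y$ satisfying (a) such that the derived
direct image of $\Theta_{\tilde Y}(\log\Delta)$ is $\mathcal S$.

\emph{Step 1: local form of $\mathcal S$.}
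By construction $Y_r$ is the quotient of a smooth variety by the torus
$T=\mathbb G_m^r$. So it is locally $[\mathbb A^n/G]$, where the finite group
$G\subset T$ acts faithfully and diagonally. We may take $D_r$ to be empty or
a coordinate hyperplane there.

The preimage $E$ of $\sing D$ in $Y_r$ is the union of the exceptional
divisors, and stabilizers are trivial outside $E$. As all weights are even,
each exceptional divisor has a non--trivial generic stabilizer. Hence $E$ is
the locus where $G$ does not act freely. Being a divisor, it is the union of
the coordinate hyperplanes fixed by reflections in $G$.

Let $x_1,\dots,x_k$ be the coordinates defining $E\cup D_r$, and let
$z_1,\dots,z_l$ be the others. Let $P_j$ be the set of monomials not containing
$z_j$ which have the same $G$--character as $z_j$. The group $G$ acts
faithfully on $\{z_j=0\}$, so $P_j\ne\emptyset$. An invariant vector field is
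tangent to every reflection hyperplane. Therefore $\mathcal S$ is generated by
\begin{equation}\label{eq:gens}
x_i\partial_{x_i},\qquad z_j\partial_{z_j},\qquad
\mu\,\partial_{z_j}\quad(\mu\in P_j).
\end{equation}

\emph{Step 2: a toroidal model.}
We use a version of the torification of Abramovich and de Jong \cite{AdJ}.
Choose finitely many characters of $T$ whose restrictions give all characters
of all stabilizers. They define line bundles on $Y_r$. The direct images of
these on $\bar Y$ are torsion free of rank one, and locally they are the
modules of semi--invariants of $G$. Let $\tau:Y'\to\bar Y$ be the normalized
blow--up of their product, viewed as a fractional ideal. It is an isomorphism
outside $q(E)$. Let $\Delta'\subset Y'$ be the reduced preimage of $D$.

The construction commutes with \'etale base change, so we study it on the
model $\bar Y=\mathbb A^n/G$. There $\tau$ is toric. The toric boundary of $Y'$
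is $\Delta'+\sum Z_j$, where $Z_j$ is the strict transform of $\{z_j=0\}/G$.
For $\mu\in P_j$ the automorphisms $z_j\mapsto z_j+t\mu$ commute with $G$ and
preserve the modules of semi--invariants. They lift to $Y'$ and preserve
$\Delta'$. So all the fields \eqref{eq:gens} lift to sections of
$\Theta_{Y'}(\log\Delta')$. Conversely, a section of this sheaf gives an
invariant logarithmic field on $\mathbb A^n$, since the quotient map is
ramified only along $E$. Thus $\tau_*\Theta_{Y'}(\log\Delta')=\mathcal S$.

The sheaf of fields logarithmic along the whole toric boundary is trivial, and
$z_j\partial_{z_j}$ is part of a basis. Since
$\mu\partial_{z_j}=(\mu/z_j)z_j\partial_{z_j}$ is logarithmic along $\Delta'$,
the function $\mu/z_j$ has no pole along $\Delta'$. Its only pole is a simple
one along $Z_j$. Hence the fractional ideal $\mathfrak b_j$ generated by $1$
and the $\mu/z_j$, $\mu\in P_j$, satisfies
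\[\mo_{Y'}\subsetneq\mathfrak b_j\subset\mo_{Y'}(Z_j).\]
Now $z_j$ and $P_j$ generate a module of semi--invariants, so $\mathfrak b_j$
is invertible by the choice of $\tau$. It follows that
$\mathfrak b_j=\mo(Z_j)$. Thus $Z_j$ is Cartier and $\mo(Z_j)$ is generated by
global sections.

On an affine toric chart, each $Z_j$ which meets the chart is the divisor of a
character. These characters split the chart as $\mathbb A^{l'}\times V$ with
$V$ toric, so that the $Z_j$ are the coordinate hyperplanes and $\Delta'$ is
the preimage of the boundary of $V$. Hence $(Y',\Delta')$ is toroidal, the
sheaf $\Theta_{Y'}(\log\Delta')$ is locally free, and there is an exact
sequence
\[0\lra\mo_{Y'}^{\,n}\lra\Theta_{Y'}(\log\Delta')\lra
\bigoplus_j\mo(Z_j)/\mo\lra0.\]
On a toric variety whose fan has convex support, a globally generated line
bundle has no higher cohomology \cite[Thm.~9.2.3]{CLS}. Applying this to $\mo$
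and $\mo(Z_j)$ we get $R\tau_*\Theta_{Y'}(\log\Delta')=\mathcal S$.

\emph{Step 3: toroidal resolution.}
A toroidal pair is resolved by a log blow--up \cite[Thm.~5.10]{Ni}. Blowing up
strata, we make the crossings simple. We then blow up, one pair at a time, the
intersections of two components of odd multiplicity in the pullback of $D$.
The new components have even multiplicity, so at the end the odd ones are
disjoint. The resulting morphism $\nu:\tilde Y\to Y'$ is an isomorphism over
$Y\setminus\sing D$, and (a) holds. Since $\nu$ is log \'etale,
$\Theta_{\tilde Y}(\log\Delta)=\nu^*\Theta_{Y'}(\log\Delta')$. Toroidal
singularities are rational, so
$R\nu_*\Theta_{\tilde Y}(\log\Delta)=\Theta_{Y'}(\log\Delta')$.
\end{proof}

The resolution has to be chosen. For an arbitrary sequence, even the image of
the blow--down map need not be given by an ideal.

\begin{example}\label{ex:line}
Let $F=F_1F_2$ on $\PP^4$, with $F_1=x_4$ and $F_2=x_0^5+\dots+x_4^5$. The two
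components meet transversally along a quintic surface $\Sigma$, which contains
a line $C$. Blow up $C$ and then the strict transform of $\Sigma$, both with
$m=2$. This resolves the double cover.

Every form $A_1F_2+A_2F_1$ with $\deg A_i=\deg F_i$ defines an element of
$T^1(\mj)$. If it lifts to the resolution, it comes from a section of
$\mm_\sigma$. By \eqref{eq:m} there is then a section $v$ of the normal bundle
of $C$ with $v(F_i)=A_i|_C$ for $i=1,2$. The sections $v$ form a space of
dimension $6$, and the pairs $(A_1|_C,A_2|_C)$ form a space of dimension $8$.
So the image of the blow--down map does not contain $T^1(\mj)$. In particular
it is not of the form $T^1(\mi)$.
\end{example}

\section{Deformations of crepant resolutions}\label{sec:crepant}

Crepant steps are often not rigid; for instance no blow--up of a triple curve
with $m=2$ is. We treat crepant resolutions by Hodge theory.

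Let $X=\{\phi=0\}$ be an irreducible hypersurface of dimension $n$ with
rational singularities in a smooth variety $M$. Let $\rho:\tilde X\to X$ be a
projective resolution, and let $Z\subset X$ be the set over which it is not an
isomorphism, so that $\dim Z\le n-2$. For each exceptional prime divisor $E$
choose a resolution $\hat E$, and denote by $\rho_E:\hat E\to X$ the induced
map.

The weighted Hodge ideals \cite{Ol} are defined by the Hodge and weight
filtrations of $\mo_M(*X)$:
\[F_kW_{n+2}\,\mo_M(*X)=I_k^{W_1}(X)\cdot\mo_M((k+1)X).\]
The ideal $I_0^{W_1}(X)$ is the adjoint ideal, which is trivial because the
singularities are rational \cite[\S1]{Ol}. We put $\mw=I_1^{W_1}(X)$. Applying
differential operators of order at most one to $1/\phi$ shows that $\mw$
contains $\phi$ and its partial derivatives.

We use the following facts about mixed Hodge modules. Hodge filtrations are
indexed as for right $\mathcal D$--modules, and $\gr_k$ denotes the exact
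functor $\gr^F_k\mathrm{DR}$.
\begin{itemize}
\item[(H1)] The functor $\gr_k$ commutes with proper direct images, and the
Grothendieck dual of $\gr_k$ is $\gr_{-k}\mathbb D$. A pure module $P$ of
weight $w$ satisfies $\mathbb DP\cong P(w)$ \cite{Sa1,Sa2}.
\item[(H2)] The complex $\QQ^H_X[n]$ has weights at most $n$ and cohomology in
degrees at most $0$. The weight $n$ quotient of its $0$--th cohomology is
$\IC_X$, and $\IC_X$ is a direct summand of $\rho_*\QQ^H_{\tilde X}[n]$
\cite[\S4.5]{Sa2}.
\item[(H3)] For a reduced scheme $S$, the complex $\gr_{-p}\QQ^H_S[p]$ is the
Du Bois complex $\underline\Omega^p_S$. It vanishes unless
$0\le p\le\dim S$. For $p=\dim S$ it is the direct image of the canonical
sheaf of a resolution of the components of top dimension. For rational
singularities $\underline\Omega^0_S=\mo_S$ \cite{Sa3}.
\end{itemize}

\begin{prop}\label{prop:split}
There is an isomorphism
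\[R\rho_*\Omega^{n-1}_{\tilde X}\cong
\bigl(\omega_X\otimes[\Theta_M|_X\to\mw\mn_X]\bigr)\oplus
\bigoplus_ER\rho_{E*}\omega_{\hat E}.\]
Over $X\setminus Z$ its first component is the natural identification
$\Omega^{n-1}=\omega\otimes\Theta$. Its second component is restriction of
forms.
\end{prop}
\begin{proof}
Choose a projection $\rho_*\QQ^H_{\tilde X}[n]\to\IC_X$ which is the identity
over $X\setminus Z$. Composing it with pull--back, form a triangle
$Q\to\QQ^H_X[n]\to\IC_X\to Q[1]$. We first show that $\gr_{1-n}Q=0$. This is
due to Park and Popa \cite{PP}; we include the argument.

By (H2) all cohomology modules of $Q$ have weights at most $n-1$. The complex
$\gr_0\IC_X[-n]$ is a non--zero summand of $R\rho_*\mo_{\tilde X}=\mo_X$, and
$\gr_k\IC_X=0$ for $k>0$. With (H3) this gives $\gr_kQ=0$ for $k\ge0$. Hence
$\gr_k\mathbb DQ=0$ for $k\le0$. If $k$ is the least index for which $F_k$ is
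non--zero on some cohomology module of $\mathbb DQ$, then these sheaves $F_k$
are the cohomology sheaves of $\gr_k\mathbb DQ$. So $F_0$ vanishes on all
cohomology modules of $\mathbb DQ$. Let $P$ be a pure subquotient, of weight
$w$, of a cohomology module of $Q$. Then $F_{-w}P=F_0\mathbb DP=0$, and
$w\le n-1$ gives $F_{1-n}P=0$. Thus $\gr_{1-n}Q=0$.

It follows that the composition
\[\underline\Omega_X^{n-1}\lra R\rho_*\Omega_{\tilde X}^{n-1}\lra
\gr_{1-n}\IC_X[-1]\]
is an isomorphism. Apply $\gr_{1-n}$ to the triangle
\[\QQ^H_X\lra\rho_*\QQ^H_{\tilde X}\oplus\QQ^H_Z\lra\rho_*\QQ^H_{\rho^{-1}Z}
\lra\QQ^H_X[1].\]
By (H3) we find that the cone of
$\underline\Omega_X^{n-1}\to R\rho_*\Omega_{\tilde X}^{n-1}$ is
$\bigoplus R\rho_{E*}\omega_{\hat E}$. Therefore
$R\rho_*\Omega^{n-1}_{\tilde X}$ is the direct sum of this cone and
$\gr_{1-n}\IC_X[-1]$.

Up to a Tate twist $\IC_X$ is $W_{n+2}\mo_M(*X)/\mo_M$. The first two graded
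pieces of its Hodge filtration are $\mn_X$ and $\mw\mn_X^{\otimes2}$. Hence
\[\gr_{1-n}\IC_X[-1]=
[\Omega_M^n\otimes\mn_X\to\omega_M\otimes\mw\mn_X^{\otimes2}].\]
Up to sign the differential is multiplication by $d\phi/\phi$. Since
$\omega_X=\omega_M\otimes\mn_X$, this is the complex in the statement. Over
$X\setminus Z$ its identification with $\Omega_X^{n-1}$ is a non--zero constant
multiple of the residue map, and we normalize the constant.
\end{proof}

\begin{theorem}\label{thm:hyp}
Let $\rho:\tilde X\to X$ be a projective crepant resolution of a normal
hypersurface $X\subset M$. Every infinitesimal deformation of $\tilde X$ blows
down to $X$. A deformation of $X$ is obtained in this way if and only if it is
locally of the form $\phi+\epsilon g$ with $g\in\mw$. Restriction of forms
identifies the kernel of the blow--down map with
\[K=\bigoplus_EH^1(\hat E,\omega_{\hat E}\otimes\rho_E^*\omega_X^{-1}).\]
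\end{theorem}
\begin{proof}
The singularities of $X$ are canonical, hence rational, and
$\Theta_{\tilde X}=\Omega^{n-1}_{\tilde X}\otimes\rho^*\omega_X^{-1}$. Twisting
Proposition~\ref{prop:split} by $\omega_X^{-1}$ gives
\[H^1\Theta_{\tilde X}\cong\HH^1(\Theta_M|_X\to\mw\mn_X)\oplus K.\]
The first summand is the kernel of $T^1_X\to H^0(\mn_X/\mw\mn_X)$. The
projection onto it does not change the restriction of a class to
$X\setminus Z$. By Section~\ref{sec:pair} it is the blow--down map.
\end{proof}

We return to a double cover $\pi:X\to Y$ with rational singularities. Here $M$
is the total space of $\ml$ and $\phi=t^2-f$. As $t\in\mw$, we can write
$\mw=(t)+\mh\cdot\mo_M$ for a unique ideal $\mh=\mh(D)\supset\mj$ on $Y$.

This ideal can be read off from $f$ without any resolution. Let $V$ be the
Kashiwara--Malgrange filtration on the module
$\bigoplus_{j\ge0}\mo_Y\partial_u^j\delta$ of the graph $u=f$. For an integer
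$k\ge0$ and $0<a\le1$, Saito's microlocal ideal $\tilde V_f^{k+a}$ consists of
the coefficients $g_k$ of the elements
$\sum_{j\le k}g_j\partial_u^j\delta\in V^a$ (see \cite{Sa4}).

\begin{lemma}\label{lem:micro}
We have $\mh=(f)+\tilde V_f^{>3/2}$.
\end{lemma}
\begin{proof}
Consider the filtration $V$ of $\phi$. By \cite[Thm.~A]{Ol} the ideal $\mw$
consists of the functions $\phi v_0+v_1$ for which
$v=v_0\delta+v_1\partial_u\delta$ lies in $V^1$ and $u\partial_uv\in V^{>1}$.
The second condition implies the first, since $u\partial_u$ is invertible on
$\gr_V^a$ for $a\ne1$. It is equivalent to $\partial_uv\in V^{>0}$, since $u$
acts injectively and $V^{>1}=uV^{>0}$. As $\mo_M\delta\subset V^{>0}$, we get
$\mw=(\phi)+\tilde V_\phi^{>2}$.

The Thom--Sebastiani theorem \cite[\S2]{MSS} gives
$\tilde V_\phi^{a}=\sum_{b+c=a}\tilde V_{t^2}^{b}\cdot\tilde V_f^{c}$ near
$\{t=f=0\}$. The ideal $\tilde V^b_{t^2}$ is trivial for $b\le\frac12$ and is
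contained in $(t)$ for $b>\frac12$. Reducing modulo $t$ proves the lemma.
\end{proof}

Divide the complex $[\Theta_M|_X\to\mw\mn_X]$ by its acyclic subcomplex
$[\pi^*\ml\to t\mn_X]$, where $\pi^*\ml$ is the sheaf of vertical fields. The
quotient is $[\pi^*\Theta_Y\to\mh\mn]$. So we have a quasi--isomorphism
\begin{equation}\label{eq:eigen}
\pi_*[\Theta_M|_X\to\mw\mn_X]\simeq
[\Theta_Y\to\mh\mn]\oplus(\Theta_Y\otimes\ml^{-1}).
\end{equation}
The two summands are the invariant and the anti--invariant part. In the same
way the invariant part of $T^1_X$ is $T^1(Y,D)$.

\begin{theorem}\label{thm:crepant}
Let $\rho:\tilde X\to X$ be any projective crepant resolution of the double
cover, and let $K$ be as in Theorem~\ref{thm:hyp}.
\begin{itemize}
\item[(a)] We have
$H^1\Theta_{\tilde X}\cong T^1(\mh)\oplus H^1(\Theta_Y\otimes\ml^{-1})\oplus K$.
\item[(b)] Suppose that $\rho$ is induced by a resolution sequence
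$\sigma:(\tilde Y,D^*)\to(Y,D)$ of ordinary blow--ups with
$m_i=2\codim C_i-2$. Let $\tilde\ml$ define $\tilde X\to\tilde Y$, and let
$K^\pm$ be the eigenspaces of the involution. Then $\mi_\sigma=\mh$ and
\begin{align*}
H^1(\Theta_{\tilde Y}(\log D^*))&\cong T^1(\mh)\oplus K^+,\\
H^1(\Theta_{\tilde Y}\otimes\tilde\ml^{-1})&\cong
H^1(\Theta_Y\otimes\ml^{-1})\oplus K^-.
\end{align*}
\end{itemize}
In particular, in \textup{(b)} the ideal $\mi_\sigma$ does not depend on
$\sigma$, and blowing down is an isomorphism
$H^1(\Theta_{\tilde Y}(\log D^*))\cong T^1(\mi_\sigma)$ if and only if
$K^+=0$.
\end{theorem}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:hyp} and \eqref{eq:eigen}. In (b) the
involution lifts to $\tilde X$. It commutes with blowing down and with
restriction of forms, so taking eigenspaces gives the two isomorphisms.

We prove $\mi_\sigma=\mh$ by induction on the length of $\sigma$. For smooth
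$D$ both ideals are trivial. In general $\tilde X$ is also a crepant resolution
of the double cover of $Y_1$, so $\mi_1=\mh(D_1)$ by induction. We may assume
that $Y$ is affine. By what we have proved, the image of
$H^1(\Theta_{\tilde Y}(\log D^*))$ in $T^1(Y_1,D_1)$ is $T^1(\mi_1)$. Since
$H^1\Theta_{Y_1}=0$ by Lemma~\ref{lem:push}, this space is a quotient of
$H^0(\mi_1\mn_1)$. The class of a section blows down to the class of the same
section in $\sigma_{0*}\mn_1\subset\mn$. By \eqref{eq:ideal} the image of
$H^1(\Theta_{\tilde Y}(\log D^*))$ in $T^1(Y,D)=H^0(\mn/\mj\mn)$ is therefore
$H^0(\mi_\sigma\mn/\mj\mn)$. The same image equals
$T^1(\mh)=H^0(\mh\mn/\mj\mn)$. Hence $\mi_\sigma=\mh$.
\end{proof}

\begin{remark}
Let $f$ be weighted homogeneous of weight $1$, with weights $w_i>0$ and an
isolated singularity. Lemma~\ref{lem:micro} and \cite[\S2.2]{Sa4} give
\[\mh=\mj+\Bigl(x^a:\ \sum_i(a_i+1)w_i>\tfrac32\Bigr).\]
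For $n=3$ this is the maximal ideal $\mathfrak m$ at a node,
$\mj+\mathfrak m^4$ for the cone over a smooth quartic, and
$\mj+\mathfrak m^5$ for the cone over a smooth quintic. For $f=xy+z^{2k}$ it
is $(x,y,z^k)$.
\end{remark}

\section{Hodge numbers of double solids}

Proposition~\ref{prop:split} does not require the resolution to be crepant, so
the ideal $\mh$ also computes Hodge numbers of arbitrary smooth models.

\begin{corollary}\label{cor:hodge}
Let $X$ be a double cover of $\PP^n$, $n\ge3$, branched along a divisor
$\{F=0\}$ of degree $2e$. Assume that $X$ has rational singularities, and put
$k=3e-n-1$. For every projective resolution $\tilde X$ and $2\le q\le n-1$
\begin{align*}
h^{n-1,1}(\tilde X)&=\dim(\mathrm H/\mathrm J_F)_k+\sum_Eh^{n-2,0}(\hat E),\\
h^{n-1,q}(\tilde X)&=h^{q-1}(\mh(k))+\sum_Eh^{n-1-q,0}(\hat E)+\delta_{q,n-1}.
\end{align*}
In particular, if $n=3$ and there are $N$ exceptional divisors, then
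\[h^{1,2}=\dim(\mathrm H/\mathrm J_F)_{3e-4}+\sum_Eh^{1,0}(\hat E),\qquad
h^{1,1}=1+N+h^1(\mh(3e-4)).\]
\end{corollary}
\begin{proof}
We have $\omega_X=\pi^*\mo(e-n-1)$. Combine Proposition~\ref{prop:split},
\eqref{eq:eigen}, Lemma~\ref{lem:proj} and Serre duality on $\hat E$. After the
twist, the second summand of \eqref{eq:eigen} becomes $\Omega^{n-1}_{\PP^n}$
and contributes $\delta_{q,n-1}$. For $n=3$ use $h^{1,1}=h^{2,2}$.
\end{proof}

For nodal double solids this is the defect formula of Clemens. We finish with
a double octic for which $K^+\ne0$.

\begin{example}\label{ex:132}
Let $G$ be a general octic form in $x,y,z$, and let
\[F=w^4(x^4+y^4)+w^3z^5+G(x,y,z).\]
By Bertini's theorem the only singular point of $D$ is the fourfold point
$p=(0:0:0:1)$. Blow up $p$ with $m=4$. The curve $x^4+y^4=0$ in the exceptional
plane is singular only at $(0:0:1)$. There the strict transform has the
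equation $x^4+y^4+z+z^4G(x,y,1)=0$, so it is smooth. Thus $\tilde X$ is a
Calabi--Yau threefold.

At $p$ we have $\mh=\mi_\sigma=\mj+\mathfrak m^4=(x^3,y^3)+\mathfrak m^4$. This
ideal has colength $18$, so $\dim\mathrm H_8=165-18=147$. The ideal
$\mathrm I_{\rm eq}=(x,y,z)^4+\mathrm J_F$ of \cite{CvS} has the same part of
degree $8$. By Proposition~\ref{prop:split} the linear relations among the
partial derivatives of $F$ embed in $H^0(\Omega^2_{\tilde X})=0$. So
$\dim(\mathrm J_F)_8=16$ and
\[\dim(\mathrm I_{\rm eq}/\mathrm J_F)_8=\dim(\mathrm H/\mathrm J_F)_8=131.\]
The exceptional divisor of $\tilde X$ is the surface $t^2=x^4+y^4$ in
$\PP(1,1,1,2)$, a cone over an elliptic curve. Corollary~\ref{cor:hodge} gives
$h^{1,2}(\tilde X)=131+1=132$.

Theorem~\ref{thm:all} shows that the additional deformation is equisingular.
By \eqref{eq:m} the kernel of $\mm_\sigma\to\mn$ is the space of tangent
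vectors at $p$ which annihilate $x^4+y^4$. It is spanned by $\partial_z$. Hence
$h^0(\mm_\sigma)=146+1$ and
\[h^1(\Theta_{\tilde Y}(\log D^*))=147-15=132.\]
The class missed by \eqref{eq:cvs} keeps $D$ fixed and moves the centre of the
blow--up in the direction $\partial_z$.
\end{example}

\end{document}
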